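\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\cFO}{\mathcal{FO}}
\newcommand{\cTL}{\mathcal{TL}}
\newcommand{\uTL}{\underline{\mathcal{TL}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\RIGHT}{\mathrel{\triangleright}}
\newcommand{\LEFT}{\mathrel{\triangleleft}}

\begin{document}

\title[Direction alternation and quantifier prefixes in FO$^2$]{On direction alternation and quantifier prefixes within FO$^2$-definable languages}
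\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kufleitner and Weil showed that the quantifier alternation hierarchy of $\FO^2[<]$ is interwoven with the hierarchy defined by condensed rankers. We show that these two hierarchies are exactly the odd and the even levels of a third one, which counts changes of direction in unary temporal logic. Hence all levels of the temporal hierarchy are decidable varieties. More generally, we give an exact description by rankers of every Boolean fragment of $\FO^2[<]$ obtained by restricting the sequences of nested quantifiers. We then prove that membership, separation and covering are decidable for the Boolean closure of every prefix class of $\FO^2[<]$, where each block of quantifiers may be bounded or unbounded. Infinitely many of these classes lie between any two consecutive alternation levels. The main tool is a normal form for words that agree on the rankers with a given sequence of directions.
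\end{abstract}

\maketitle

Over finite words, first-order logic with the linear order and two variable names, $\FO^2$, defines a decidable class of regular languages \cite{TW}. This class is generated by the domains of \emph{rankers} \cite{STV,WI}. These are sequences of instructions $\X_a$ (move to the next $a$) and $\Y_a$ (move to the previous $a$).

Kufleitner and Weil \cite{KW} compare three hierarchies in this class. The level $\cFO^2_m$ of the first allows $m$ blocks of quantifiers. The levels $\cR_m$ and $\cL_m$ of the second are defined by condensed rankers with $m$ blocks of equally directed moves. The levels $\uTL^\X_m$, $\uTL^\Y_m$ and $\uTL_m$ of the third are defined by arbitrary rankers with $m$ blocks, or equivalently by alternation of future and past in the temporal logic with operators $\X_a$ and $\Y_a$. The main theorem of \cite{KW} is
\begin{equation}\label{eq:KW}
\cR_m\cup\cL_m\subseteq\cFO^2_m\subseteq\cR_{m+1}\cap\cL_{m+1},
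\end{equation}
which determines the alternation depth of a language up to one unit. For the third hierarchy they obtain $\uTL^\X_m\subseteq\cR_m\subseteq\uTL^\X_{2m-1}$ and the decidability of levels $1$ and $2$. They leave open whether the higher levels are varieties.

The first two hierarchies are now well understood. The right-hand containment in \eqref{eq:KW} is an equality, so $\cFO^2_m$ is decidable (Kufleitner and Weil \cite{KW2}; decidability was obtained independently by Krebs and Straubing \cite{KS}). The joins $\cR_m\vee\cL_m$ and the half-levels of the quantifier hierarchy are decidable too \cite{KL,FKL}. Henriksson and Kufleitner \cite{HK} and Place \cite{Pl} solved separation and covering for $\cFO^2_m$, $\cR_m$ and $\cL_m$. In all these results the length of the blocks is unrestricted. We are not aware of later progress on the levels of the third hierarchy.

We strengthen \eqref{eq:KW} in two ways. First, we prove (Theorem~\ref{thm:main}) that
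$$\cFO^2_m=\uTL^\X_{2m-1}=\uTL^\Y_{2m-1},\qquad \cR_{m+1}=\uTL^\X_{2m},\qquad \cL_{m+1}=\uTL^\Y_{2m}.$$
So there is only one hierarchy, and \eqref{eq:KW} says that each of its levels is contained in the next. The first equality is a case of a correspondence between sequences of quantifiers and sequences of directions (Theorem~\ref{thm:labels}), which is exact for depth as well. For example, quantifier depth $n$ has the same expressive power as ranker depth $2n-1$.

Second, we go from the number of blocks to arbitrary quantifier prefixes, such as $\exists^*\forall\exists^*$ or $\exists\exists\forall^*\exists$. For the Boolean closure of each such prefix class, membership, separation and covering are decidable (Theorem~\ref{thm:decide}). The same holds for the rankers that follow any given prefix of directions. This contains the known results for $\cFO^2_m$, $\cR_m$ and $\cL_m$, and it applies to infinitely many further classes between $\cFO^2_{m-1}$ and $\cFO^2_m$ (Proposition~\ref{prop:strict}).

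Several earlier ideas enter the proofs. Comparisons of ranker positions describe $\FO^2$-types in the work of Weis and Immerman \cite{WI}, whose game argument we adapt, and they describe both of the first two hierarchies in \cite{HK}. Dartois, Kufleitner and Lauser \cite{DKL} expressed such comparisons by temporal formulas, see also \cite{PS}. Lemma~\ref{lem:slide} uses the same elementary equivalences, but in both directions and with control of the sequence of moves. Section~\ref{sec:essential} extends to two-way rankers the normal form of Fleischer and Kufleitner for Simon's congruence \cite{FK}. Finally, we reduce definability to a boundedness problem, as Hashiguchi did for star height \cite{Has}, and we solve that problem with Colcombet's theorem \cite{Col}.

\section{Rankers and logical fragments}

Let $A$ be a finite alphabet. A word $u\in A^*$ has \emph{positions} $1,\dots,|u|$ and two \emph{ends}, $0$ and $|u|+1$. For a set $P$ of positions, $u|P$ is the subword on $P$ and $u-P$ is the subword on the other positions. Positions keep their names in these subwords. We write $\sub$ for the (scattered) subword order. A set of words is \emph{closed} if it contains all subwords of its elements.

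\subsection{Patterns and quantifier labels}

A \emph{pattern} is a word on $\{\X,\Y\}$, and a \emph{block} of it is a maximal factor using a single letter. For a pattern $\alpha$, let $\alpha\rev$ be its reversal, let $\alpha^\dagger$ be obtained by exchanging $\X$ and $\Y$, and let $\bar\alpha=(\alpha\rev)^\dagger$.

We take $\FO^2$-formulas in negation normal form, and \emph{we identify $\exists$ with $\X$ and $\forall$ with $\Y$}. The quantifiers met on a path from the root to a leaf of a formula then spell a pattern, called a \emph{label} of the formula. For a closed set $\Pi$ of patterns, a \emph{$\Pi$-formula} is one whose labels all lie in $\Pi$. Its negation is a $\Pi^\dagger$-formula. We let $\cFO^2[\Pi]$ be the Boolean algebra generated by the languages of the $\Pi$-sentences. The patterns with at most $m$ blocks give $\cFO^2_m$. Those that also have length at most $n$ give $\cFO^2_{m,n}$.

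An \emph{expression} is a non-empty word $\Delta=\Delta_1\cdots\Delta_t$ on the four symbols $\X,\Y,\X^*,\Y^*$. Replacing each star by the exponent $n$ gives a pattern $\Delta(n)$. We identify $\Delta$ with the closed set of all subwords of the $\Delta(n)$, $n\ge1$. Thus $\cFO^2[\Delta]$ is the Boolean closure of the \emph{prefix class} $\Delta$. The expression $\X^*\Y^*\X^*\cdots$ with $m$ symbols is denoted by $\Xi_m$.

\subsection{Rankers and unary temporal logic}

The \emph{step} $\X_a$ leads from a position or end to the nearest $a$-position strictly to its right, and fails if there is none. The step $\Y_a$ does the same to the left. A \emph{ranker} $r$ is a word of steps, and its length is also called its \emph{depth}. It is run from the left end of $u$ if its first step has direction $\X$, and from the right end otherwise. If no step fails, $r$ is \emph{defined} on $u$, and $r(u)$ is the position reached. We allow the empty ranker $\epsilon$, which is always defined and designates no position.

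Erasing the subscripts of $r$ gives its pattern $\pat(r)$. The \emph{mirror image} $\bar r$ is obtained by reversing $r$ and exchanging $\X_a$ with $\Y_a$ for each $a$.

For a closed set $D$ of patterns, $\cTL[D]$ is the Boolean algebra generated by the languages $\{u\mid r\text{ is defined on }u\}$ with $\pat(r)\in D$. By \cite[Proposition 1.6]{KW}, the levels of the temporal hierarchy are
$$\uTL^\X_m=\cTL[\Xi_m],\qquad\uTL^\Y_m=\cTL[\Xi_m^\dagger],\qquad\uTL_m=\cTL[\Xi_m\cup\Xi_m^\dagger].$$

A ranker $r$ is \emph{condensed} on $u$ if it is defined on $u$ and stays strictly on one side of each position it leaves. That is, if $s\neq\epsilon$ and $t=s\Z_a\cdots$ are prefixes of $r$, then $t(u)>s(u)$ if $\Z=\X$, and $t(u)<s(u)$ if $\Z=\Y$. The Boolean algebra $\cR_m$ is generated by the languages $\{u\mid r\text{ is condensed on }u\}$ with $\pat(r)\in\Xi_m$.

Consider the rankers with pattern in $\Xi_m$ and depth at most $n$, where depth $n$ is allowed only if the first step has direction $\X$. We write $u\RIGHT_{m,n}v$ if the same ones are condensed on $u$ and on $v$. The class $\cL_m$ and the relation $\LEFT_{m,n}$ are the left-right duals. We will use the following part of \cite[Proposition 3.6 and Lemma 3.7]{KW}, together with its dual.

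\begin{fact}\label{fact:KW}
Let $n>m\ge2$ and $u\RIGHT_{m,n}v$. Then $u$ and $v$ contain the same letters, $u\RIGHT_{m,n-1}v$ and $u\LEFT_{m-1,n-1}v$. If $u=u_-au_+$ and $v=v_-av_+$, where $a$ occurs neither in $u_-$ nor in $v_-$, then $u_-\RIGHT_{m,n-1}v_-$ and $u_+\RIGHT_{m,n-1}v_+$.
\end{fact}

\subsection{Rankers and pairs of rankers}

Words $u$ and $v$ \emph{agree on} $r$ if $r$ is defined on both or on neither. They \emph{agree on the pair} $(r,s)$ if they agree on $r$ and on $s$ and if, when $r$ and $s$ are non-empty and defined, $r(u),s(u)$ have the same order type ($<$, $=$ or $>$) as $r(v),s(v)$. We call $(r,s)$ a \emph{splitting} of the ranker $r\bar s$. In particular, $(w,\epsilon)$ and $(\epsilon,\bar w)$ are splittings of $w$.

\begin{lem}\label{lem:slide}
Suppose that $u$ and $v$ agree on all splittings of all proper subwords of a ranker $w$. If they agree on one splitting of $w$, then they agree on all of them.
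\end{lem}

\begin{proof}
It suffices to pass from one splitting to a neighboring one. Replacing $w$ by $\bar w$ exchanges the components of each splitting, and reversing $u$ and $v$ exchanges $\X$ and $\Y$. So we may assume that $w=r\X_a\bar s$ and that the words agree on $(r,s\Y_a)$, and we must show that they agree on $(r\X_a,s)$.

They agree on $(r,s)$, which is a splitting of $r\bar s$. They also agree on $(r,\Y_a)$, which is either the given pair or a splitting of a proper subword. In the following equivalences, a condition $r<t$ is taken to be true when $r=\epsilon$.

The ranker $r\X_a$ is defined if and only if $r$ and $\Y_a$ are defined and $r<\Y_a$. So the words agree on $r\X_a$. Now let $r\X_a$ and $s\ne\epsilon$ be defined. Then $r\X_a<s$ if and only if $s\Y_a$ is defined and $r<s\Y_a$. If the last step of $s$ has subscript $a$, then $r\X_a\le s$ is equivalent to $r<s$. Otherwise it is equivalent to $r\X_a<s$. Each of these conditions has the same truth value on $u$ and on $v$.
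\end{proof}

An induction on depth gives the following statement.

\begin{cor}\label{cor:slide}
For a closed set $W$ of rankers, the following are equivalent:
\begin{enumerate}
\item $u$ and $v$ agree on every $w\in W$;
\item $u$ and $v$ agree on some splitting of each $w\in W$;
\item $u$ and $v$ agree on all splittings of each $w\in W$.
\end{enumerate}
In particular, agreeing on $W$ is equivalent to agreeing on $\{\bar w\mid w\in W\}$.
\end{cor}

\section{The temporal hierarchy and $\FO^2_m$}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
For each $m\ge1$,
$$\uTL^\X_{2m-1}=\uTL^\Y_{2m-1}=\uTL_{2m-1}=\cFO^2_m,$$
$$\uTL^\X_{2m}=\cR_{m+1},\qquad\uTL^\Y_{2m}=\cL_{m+1},\qquad\uTL_{2m}=\cR_{m+1}\vee\cL_{m+1}.$$
\end{thm}

\subsection{Quantifier labels and the odd levels}

With a closed set $\Pi$ of patterns we associate the closed set
$$\widehat\Pi=\{\alpha\rev\Z\beta,\ \alpha\rev\beta\mid \Z\in\{\X,\Y\},\ \Z\alpha\in\Pi,\ \Z\beta\in\Pi\}.$$
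Thus a pattern of $\widehat\Pi$, read outwards from a central letter in either direction, is a pattern of $\Pi$. The central letter may have been erased.

\begin{thm}\label{thm:labels}
For every closed set $\Pi$ of patterns, $\cFO^2[\Pi]=\cTL[\widehat\Pi]$.
\end{thm}

Both sides are the unions of the classes given by the finite closed subsets of $\Pi$. For finite $\Pi$, both are finite Boolean algebras. So the theorem follows from the next two propositions.

\begin{prop}
If $u$ and $v$ satisfy the same $\Pi$-sentences, then they agree on the rankers with pattern in $\widehat\Pi$.
\end{prop}

\begin{proof}
For each ranker $r$ we define formulas $[x>r]$ and $[x\ge r]$:
\begin{align*}
[x>r\X_a]&=\exists y\,(y<x\wedge\mathbf a(y)\wedge[y>r]),\\
[x\ge r\X_a]&=\exists y\,(y\le x\wedge\mathbf a(y)\wedge[y>r]),\\
[x>r\Y_a]&=\forall y\,(y<x\vee\neg\mathbf a(y)\vee[y\ge r]),\\
[x\ge r\Y_a]&=\forall y\,(y\le x\vee\neg\mathbf a(y)\vee[y\ge r]).
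\end{align*}
Here $[y>\epsilon]$ is true and $[y\ge\epsilon]$ is false. For $r\neq\epsilon$, the two formulas have the indicated meaning on every word on which $r$ is defined. Their labels are subwords of $\pat(r)\rev$, and those of their negations are subwords of $\pat(\bar r)$.

Let $w$ be a shortest ranker with pattern in $\widehat\Pi$ on which $u$ and $v$ disagree. By Corollary~\ref{cor:slide} and Lemma~\ref{lem:slide}, they agree on all splittings of the proper subwords of $w$, and they disagree on every splitting of $w$.

Write $\pat(w)$ as $\alpha\rev\Z\beta$ or $\alpha\rev\beta$, with $\Z\alpha,\Z\beta\in\Pi$. In the second form we may assume that $\alpha$ and $\beta$ are non-empty, since otherwise an extreme letter of $\pat(w)$ can serve as a center. Replacing $\Pi$ by $\Pi^\dagger$ and $w$ by $\bar w$ if necessary, we assume that $\Z=\X$. So $w=r\X_a\bar s$ or $w=r\bar s$, with $\pat(r)\rev=\alpha$ and $\pat(\bar s)=\beta$.

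If $w=r\X_a$, then $r$ is defined on both words, and $w$ is defined if and only if $\exists x\,(\mathbf a(x)\wedge[x>r])$ holds. In the other cases, both components of the splitting $(r\X_a,s)$ or $(r,s)$ are defined on both words, and we have
\begin{align*}
r\X_a<s&\iff\exists x\,(\mathbf a(x)\wedge[x>r]\wedge\neg[x\ge s]),\\
r\X_a\le s&\iff\exists x\,(\mathbf a(x)\wedge[x>r]\wedge\neg[x>s])
\end{align*}
in the first form, and
\begin{align*}
r<s&\iff\exists x\,([x>r]\wedge\neg[x>s]),\\
r\le s&\iff\exists x\,([x\ge r]\wedge\neg[x>s])
\end{align*}
in the second. All these are $\Pi$-sentences. So $u$ and $v$ agree on a splitting of $w$, a contradiction.
\end{proof}

\begin{prop}
If $u$ and $v$ agree on the rankers with pattern in $\widehat\Pi$, then they satisfy the same $\Pi$-sentences.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:slide}, the words agree on all splittings of these rankers. For positions $p$ of $u$ and $p'$ of $v$, write $p\preceq_\Pi p'$ if they carry the same letter and the following hold for all non-empty rankers $r,s$ defined on the two words:
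\begin{enumerate}
\item[(a)] if $\pat(r)\rev\in\Pi$ and $r(u)<p$ (resp.\ $\le$), then $r(v)<p'$ (resp.\ $\le$);
\item[(b)] if $\pat(\bar s)\in\Pi$ and $p<s(u)$ (resp.\ $\le$), then $p'<s(v)$ (resp.\ $\le$).
\end{enumerate}
This relation and the hypothesis are invariant under two symmetries. One is to reverse both words. The other is to exchange $(u,p)$ with $(v,p')$ and replace $\Pi$ by $\Pi^\dagger$.

We show, by induction on a formula $\varphi$ and for all $\Pi$ at once, that if a $\Pi$-formula $\varphi$ holds in $u$ under some assignment, then it holds in $v$ under every assignment of the same order type whose positions are $\preceq_\Pi$-related to those in $u$. Literals and Boolean connectives are immediate. The second symmetry, applied to $\neg\varphi$, reduces the case of $\forall$ to that of $\exists$.

So let $\varphi=\exists y\,\psi$. Then $\psi$ is a $\Pi'$-formula, where $\Pi'=\{\alpha\mid\X\alpha\in\Pi\}\subseteq\Pi$. Let $q$ be a witness for $y$ in $u$, with letter $a$. If $x$ is assigned, let $p\preceq_\Pi p'$ be its values. We need a position $q'$ with $q\preceq_{\Pi'}q'$, placed relative to $p'$ as $q$ is to $p$. If $q=p$, take $q'=p'$. Otherwise, by the first symmetry, we assume that $q<p$ or that $x$ is not assigned.

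Let $T$ consist of $\X_a$, the rankers $r\X_a$ with $r(u)<q$, and the rankers $r$ with $r(u)=q$, where $\pat(r)\rev\in\Pi'$ in both cases. Each $t\in T$ satisfies $\pat(t)\rev\in\Pi$ and $t(u)\le q$. It is therefore defined on $v$, where it reaches an $a$-position. Choose $t\in T$ such that $q'=t(v)$ is maximal.

Condition (a) for $q\preceq_{\Pi'}q'$ holds by maximality. If $\pat(\bar s)\in\Pi'$, then $\pat(t\bar s)\in\widehat\Pi$, so the words agree on $(t,s)$. Since $t(u)\le q$, this gives (b). Finally, if $x$ is assigned, then $t(u)\le q<p$ and $p\preceq_\Pi p'$ give $q'<p'$. This completes the induction. The proposition follows because its hypothesis is symmetric in $u$ and $v$.
\end{proof}

If $\Pi$ is the set of patterns with at most $m$ blocks, then $\widehat\Pi$ is the set of patterns with at most $2m-1$ blocks. Hence $\cFO^2_m=\uTL_{2m-1}$. The mirror image of $\Xi_{2m-1}$ is $\Xi_{2m-1}^\dagger$, so Corollary~\ref{cor:slide} gives $\uTL^\X_{2m-1}=\uTL^\Y_{2m-1}=\uTL_{2m-1}$. This proves the first line of Theorem~\ref{thm:main}. Other choices of $\Pi$ give the following.

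\begin{cor}\label{cor:labels}
\begin{enumerate}
\item The class $\cFO^2_{m,n}$ is generated by the domains of the rankers $r\Z_ar'$ and $rr'$ such that $r\Z_a$ and $\Z_ar'$ have depth at most $n$ and at most $m$ blocks.
\item The $\FO^2$-sentences of quantifier depth at most $n$ define exactly the Boolean combinations of domains of rankers of depth at most $2n-1$.
\item For an expression $\Delta=\Delta_1\cdots\Delta_t$, we have
$$\cFO^2[\Delta]=\cTL[\Delta_t\cdots\Delta_2\Delta_1\Delta_2\cdots\Delta_t].$$
In particular, $\cFO^2[\Xi_m]=\cFO^2_m$.
\end{enumerate}
\end{cor}

\begin{exa}
The ranker $\X_a\Y_b\X_c$ has three blocks. If $\X_a\Y_b$ and $\Y_c$ are defined, then it is defined exactly when $\X_a\Y_b<\Y_c$, and this comparison needs only two blocks of quantifiers. Likewise, $\cFO^2[\exists\forall^*]=\cTL[\Y^*\X\Y^*]$.
\end{exa}

\subsection{Condensed rankers and the even levels}

The second line of Theorem~\ref{thm:main} follows from the next proposition and its dual. The proposition is close to the description of $\cR_{m+1}$ by comparisons in \cite{HK}. We derive it directly from Fact~\ref{fact:KW}.

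\begin{prop}
For each $m\ge1$, $\cR_{m+1}=\cTL[\Xi_{2m}]$.
\end{prop}

\begin{proof}
Let $\pat(r)\in\Xi_{m+1}\subseteq\Xi_{2m}$. Whether $r$ is condensed depends on whether it is defined, and on the order types of pairs $(t,s)$ of prefixes of $r$, with $s$ shorter than $t$. If all steps of $t$ after $s$ have the same direction, the required inequality is automatic. So we only need pairs where $s$ has fewer blocks than $t$.

If $r$ starts with direction $\X$, then $t\bar s$ starts with $\X$, ends with $\Y$ and has at most $2m+1$ blocks, hence at most $2m$. If $r$ starts with $\Y$, then $r$ has at most $m$ blocks and $t\bar s$ has at most $2m-1$. In both cases $\pat(t\bar s)\in\Xi_{2m}$. By Corollary~\ref{cor:slide}, $\cR_{m+1}\subseteq\cTL[\Xi_{2m}]$.

Conversely, a ranker of depth at most $n$ with pattern in $\Xi_{2m}$ has a splitting $(r,s)$ with $\pat(r),\pat(s)\in\Xi_m$. By Corollary~\ref{cor:slide}, it suffices to show that $u\RIGHT_{m+1,n+m+2}v$ implies agreement on each such pair.

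Write $r=r_1\cdots r_m$ and $s=s_1\cdots s_m$, where $r_i$ and $s_i$ are possibly empty and have direction $\X$ for odd $i$, $\Y$ for even $i$. We run both rankers on both words in $m$ rounds, executing $r_i$ and then $s_i$ in round $i$, and we mark the positions visited. We maintain the following invariant.
\begin{itemize}
\item The marks give factorizations $u=x_0c_1x_1\cdots c_\ell x_\ell$ and $v=x'_0c_1x'_1\cdots c_\ell x'_\ell$.
\item Each executed prefix of $r$ or $s$ fails on both words or reaches corresponding marks.
\item In round $i$, all $j$ satisfy $x_j\RIGHT_{m+2-i,d}x'_j$ if $i$ is odd, and $x_j\LEFT_{m+2-i,d}x'_j$ if $i$ is even.
\end{itemize}
The parameter $d$ starts at $n+m+2$ and decreases by one at each step and at each change of round. So $d>m+2-i\ge2$ throughout, and Fact~\ref{fact:KW} applies.

Consider a step $\X_a$. Since $x_j$ and $x'_j$ contain the same letters for each $j$, the step fails on both words, or reaches corresponding marks, or reaches the first $a$ of some $x_j$ and of $x'_j$. In each case Fact~\ref{fact:KW} preserves the invariant. The steps $\Y_a$ are dual, and the same fact justifies a change of round. At the end, the invariant shows that $u$ and $v$ agree on $(r,s)$.
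\end{proof}

\section{Essential positions and reduced words}\label{sec:essential}

Throughout this section we fix a non-empty pattern $\delta=\delta_1\cdots\delta_k$. We write $u\sim_\delta v$ if $u$ and $v$ agree on all rankers $r$ with $\pat(r)\sub\delta$. Our aim is to describe $\sim_\delta$ by insertions and deletions of single letters, performed in a bounded number of left-to-right passes. For $\delta=\X^k$, the relation $\sim_\delta$ is Simon's congruence, and the coordinates and normal form below are essentially those of \cite{FK}.

\subsection{The coordinates of a position}

Consider the sets of rankers
$$F_i=\{r\mid\pat(r)\sub\delta_1\cdots\delta_i\},\qquad G_j=\{s\mid\pat(\bar s)\sub\delta_j\cdots\delta_k\},$$
with $F_0=G_{k+1}=\{\epsilon\}$. They are closed under prefixes. By Corollary~\ref{cor:slide},
\begin{equation}\label{eq:pairs}
\text{if $u\sim_\delta v$, $r\in F_i$, $s\in G_j$ and $i<j$, then $u$ and $v$ agree on $(r,s)$.}
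\end{equation}
The \emph{coordinates} of a position $p$ of $u$ are
\begin{align*}
\lambda(p)&=\min\{i\mid p=r(u)\text{ for some }r\in F_i\},\\
\rho(p)&=\max\{j\mid p=s(u)\text{ for some }s\in G_j\},
\end{align*}
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. The position $p$ is \emph{essential} if $\lambda(p)\le\rho(p)$. A word is \emph{reduced} if all its positions are essential.

We use two symmetries. Reversing the word and replacing $\delta$ by $\delta^\dagger$ preserves the coordinates. Replacing $\delta$ by $\bar\delta$ preserves $\sim_\delta$ and exchanges $\lambda$ with $k+1-\rho$.

A ranker witnessing $\lambda(p)=i$ consists of an element of $F_{i-1}$ followed by a step of direction $\delta_i$. A ranker witnessing $\rho(p)=j$ consists of an element of $G_{j+1}$ followed by a step of direction $\delta_j^\dagger$. Calling a maximal interval of positions with $\lambda\ge i$ an \emph{$i$-gap}, we obtain the following.

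\begin{fact}\label{fact:gap}
If $\delta_i=\X$ (resp.\ $\Y$), then the positions with $\lambda=i$ are the first (resp.\ last) occurrences of the letters in each $i$-gap.
\end{fact}

\subsection{Deleting inessential positions}

\begin{lem}\label{lem:delete}
Let $S$ be a set of positions of $u$ such that $\lambda(p)>\rho(q)$ for all $p,q\in S$. Then $u\sim_\delta u-S$. In particular, deleting an inessential position preserves the $\sim_\delta$-class.
\end{lem}

\begin{proof}
There is an $i$ with $1\le i\le k+1$ such that no ranker of $F_{i-1}\cup G_i$ visits $S$. These rankers have the same runs on $u$ and on $u-S$. Every ranker whose pattern is a subword of $\delta$ has a splitting in $F_{i-1}\times G_i$, so Corollary~\ref{cor:slide} applies.
\end{proof}

A deletion may destroy the runs that made other positions essential. The next lemma shows that these runs can be replaced.

\begin{lem}\label{lem:persist}
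If $p$ is inessential and $q$ is essential in $u$, then $q$ is essential in $u'=u-\{p\}$.
\end{lem}

\begin{proof}
Coordinates refer to $u$. Let $a$ and $b$ be the letters at $p$ and $q$. Put $i=\lambda(q)$, $j=\rho(q)$ and $\ell=\lambda(p)$, and let $s\in G_j$ satisfy $s(u)=q$. We show that some ranker of $F_i$ reaches $q$ in $u'$. By symmetry, so does some ranker of $G_j$, and the lemma follows. If $i<\ell$, the rankers of $F_i$ avoid $p$ and we are done. So we assume that
$$\rho(p)<\ell\le i\le j.$$

For $0\le h\le i$, let $I_h$ be the set of positions and ends of $u$ from which $q$ is reached by a sequence of steps with pattern $\sub\delta_{h+1}\cdots\delta_i$. If a step leads from $x$ to $z$, it also leads to $z$ from every position between them. Hence the sets $\{q\}=I_i\subseteq I_{i-1}\subseteq\cdots$ are intervals.

\smallskip\noindent\emph{Claim. If $\ell\le h\le i$, $x\in I_{h-1}\setminus I_h$ and $x\ne p$, then in $u'$ some step of direction $\delta_h$ leads from $x$ into $I_h\setminus\{p\}$.}\smallskip

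We may assume that $\delta_h=\X$, so that $x<\min I_h$. In $u$, some step of direction $\X$ leads from $x$ into $I_h$. It also works in $u'$, unless it is $\X_a$ and leads to $p$. Assume that this is the case. If $I_h$ contains another $a$-position, then $\X_a$ still works in $u'$. So assume that $p$ is the only $a$-position in $(x,\max I_h]$. In particular $a\ne b$. If there is no $b$-position in $(x,\min I_h)$, then $\X_b$ works in $u'$.

In the remaining case there is a $b$-position in $(x,q)$. We show that $\rho(p)\ge h$, which contradicts $\rho(p)<\ell$. Note that $h<i$, because $p\in I_h$ and $p\neq q$.

If $p<q$, then $s\Y_a(u)=p$, and $s\Y_a\in G_h$ because $\delta_h=\X$ and $h<j$.

If $p>q$, then getting from $p$ to $q$ requires a step to the left. So $\delta_g=\Y$ for some $g$ with $h<g\le i$. If $g<j$, then $s\X_a\in G_g$ and $s\X_a(u)=p$. If $g=j$, then $s=s_0\X_b$ with $s_0\in G_{j+1}$. The $b$-position in $(x,q)$ forces $s_0\ne\epsilon$ and $x<s_0(u)<q$. Hence $s_0\X_a\in G_j$ and $s_0\X_a(u)=p$. This proves the claim.

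\smallskip
By the claim, from every element of $I_{\ell-1}\setminus\{p\}$ one reaches $q$ in $u'$ by steps with pattern $\sub\delta_\ell\cdots\delta_i$. Now write a ranker witnessing $\lambda(q)=i$ as $r_1r_2$, with $r_1\in F_{\ell-1}$ and $\pat(r_2)\sub\delta_\ell\cdots\delta_i$. The run of $r_1$ avoids $p$, so it is the same in $u'$. The position or end at which $r_2$ starts lies in $I_{\ell-1}\setminus\{p\}$. Therefore $r_1$ extends to a ranker of $F_i$ that reaches $q$ in $u'$.
\end{proof}

\subsection{Equivalent reduced words}

A \emph{cluster} is an interval of positions on which $\lambda$ and $\rho$ are constant and equal to each other.

\begin{lem}\label{lem:cluster}
Let $u=xyz$, where $y$ occupies a cluster.
\begin{enumerate}
\item Let $y''$ be a word using only letters of $y$. A position of $y''$ whose letter is repeated in $y''$ is inessential in $xy''z$.
\item Let $y'$ be a rearrangement of $y$. Then $xy'z\sim_\delta u$, and $xy'z$ has the same sequence of coordinates as $u$.
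\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=\rho=i$ on $y$. The rankers of $F_{i-1}\cup G_{i+1}$ do not visit $y$, so they scan across $y$ only when looking for a letter absent from it. Hence they have the same runs on $xy''z$, and $\lambda\ge i\ge\rho$ on $y''$. An essential position of $y''$ thus has $\lambda=\rho=i$. It is then reached from outside $y''$ by a step of direction $\delta_i$ and by a step of the opposite direction. So it is both the first and the last occurrence of its letter in $y''$. This proves (1).

To go from $xyz$ to $xy'z$, insert the letters of $y'$ before $y$, from left to right, and then delete the letters of $y$, from left to right. By (1), each inserted or deleted position is inessential, so $xy'z\sim_\delta u$ by Lemma~\ref{lem:delete}.

We have seen that the values $\lambda<i$ occur at the same places in the two words. By Fact~\ref{fact:gap}, so does the value $i$: the letters of $y$ are distinct, and each occurs there for the first (resp.\ last) time in its $i$-gap. For $h>i$, the $h$-gaps avoid $y$, and Fact~\ref{fact:gap} gives the same conclusion by induction on $h$. The argument for $\rho$ is symmetric.
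\end{proof}

\begin{prop}\label{prop:normal}
If $u\sim_\delta v$ and both words are reduced, then $v$ is obtained from $u$ by rearranging the letters within each maximal cluster.
\end{prop}

\begin{proof}
Call $u$ and $v$ \emph{$i$-aligned} if they agree on all pairs in $F_i\times F_i$. Then $r(u)\mapsto r(v)$ is a bijection between their positions with $\lambda\le i$, and it preserves order and letters. Any two words are $0$-aligned, and reduced $k$-aligned words are equal. By Lemma~\ref{lem:cluster}, rearranging a cluster keeps $u$ reduced and equivalent to $v$, and does not move the maximal clusters. So it suffices to turn $(i-1)$-aligned words into $i$-aligned words by such rearrangements. We may assume that $\delta_i=\X$.

The positions with $\lambda<i$ give factorizations
$$u=x_0c_1x_1\cdots c_\ell x_\ell,\qquad v=x'_0c_1x'_1\cdots c_\ell x'_\ell.$$
A position in $x_h$ has $\rho\ge\lambda\ge i$, so it is $s(u)$ for some $s\in G_i$. By \eqref{eq:pairs}, $s(v)$ lies in $x'_h$. The same holds with $u$ and $v$ exchanged, so $x_h$ and $x'_h$ contain the same letters.

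An \emph{inversion} is a pair of letters whose first occurrences come in opposite orders in some $x_h$ and in $x'_h$. If there is none, the words are $i$-aligned. Otherwise choose an inversion $a,b$, with first occurrences $p<q$ in $x_h$, such that $q-p$ is minimal. Let $r\in F_{i-1}$ reach the position $c_h$, with $r=\epsilon$ if $h=0$. Then
$$r\X_a(u)=p<q=r\X_b(u)\qquad\text{and}\qquad r\X_a(v)>r\X_b(v).$$
If some $s\in G_{i+1}$ had $p\le s(u)\le q$, then \eqref{eq:pairs} would give $r\X_a(v)\le s(v)\le r\X_b(v)$, which is impossible. So $i\le\lambda\le\rho\le i$ on $[p,q]$, and this interval is a cluster.

By Fact~\ref{fact:gap}, all its positions are first occurrences in $x_h$. A position strictly between $p$ and $q$ would form an inversion with one of them, so $q=p+1$. We exchange the letters at $p$ and $q$. This does not affect the runs of $F_{i-1}$, and it removes one inversion. We conclude by induction on the number of inversions.
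\end{proof}

\subsection{Two passes suffice}

Let $P$ and $Q$ be sets of positions of a word $w$. We can turn $w|P$ into $w|Q$ by going through the positions $c$ of the symmetric difference $P\triangle Q$ from left to right, deleting $c$ if $c\in P$ and inserting it if $c\in Q$. The longer of the two words involved in the operation on $c$ is $w|H_c$, where
$$H_c=\{p\in Q\mid p<c\}\cup\{c\}\cup\{p\in P\mid p>c\}.$$
We call $(P,Q)$ a \emph{$\delta$-pass} if each $c\in P\triangle Q$ is inessential in $w|H_c$. In this case we write $w|P\to_\delta w|Q$.

\begin{thm}\label{thm:pass}
Every $\sim_\delta$-class contains a reduced word. If $z$ is reduced, then $u\sim_\delta z$ if and only if $u\to_\delta u'\to_\delta z$ for some word $u'$.
\end{thm}

\begin{proof}
Passes preserve the class by Lemma~\ref{lem:delete}. Given $u$, go through it from left to right and delete each position that is inessential in the current word. This is a pass $u\to_\delta u'$. A position that is kept is essential when it is examined, and it remains so by Lemma~\ref{lem:persist}. Hence $u'$ is reduced.

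If $u\sim_\delta z$, then by Proposition~\ref{prop:normal}, $z$ is obtained from $u'$ by replacing each maximal cluster $y$ with a rearrangement $y'$. We treat the clusters from left to right, each time inserting $y'$ before $y$ and then deleting $y$. By Lemma~\ref{lem:cluster}(2), $y$ is still a cluster when its turn comes. By Lemma~\ref{lem:cluster}(1), all positions inserted or deleted are inessential. These operations form a single pass, in the word obtained from $u'$ by replacing each $y$ with $y'y$.
\end{proof}

\section{Consequences}

\subsection{Varieties}

\begin{thm}\label{thm:variety}
For every closed set $D$ of patterns, $\cTL[D]$ is a variety of languages.
\end{thm}

\begin{proof}
The languages of $\cTL[D]$ are the unions of classes of finite intersections of relations $\sim_\delta$ with $\delta\in D$. So it suffices to show that $u\sim_\delta v$ implies $x\varphi(u)y\sim_\delta x\varphi(v)y$, for every morphism $\varphi\colon A^*\to B^*$ and all $x,y\in B^*$. By Theorem~\ref{thm:pass}, we may assume that $v=u-\{p\}$ with $p$ inessential.

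Let $U=x\varphi(u)y$. Each position of $u$ gives rise to a factor of $U$. Let $S$ be the set of positions of the factor coming from $p$. Consider a ranker that reaches $S$, and keep only the part of its run from the last step entering $\varphi(u)$. Suppose that a step $\X_c$ of this part enters the factor coming from $q$. The factors it skips do not contain $c$, so the corresponding letters of $u$ differ from the letter at $q$. Thus the step projects to a step of direction $\X$ in $u$ that leads to $q$. The same holds for direction $\Y$.

Omitting the steps that stay within a factor, we obtain a ranker that reaches $p$ in $u$, and whose pattern is a subword of the original one. Hence, on $S$, we have $\lambda\ge\lambda(p)>\rho(p)\ge\rho$. Lemma~\ref{lem:delete} gives $U\sim_\delta U-S=x\varphi(v)y$.
\end{proof}

This answers the question of \cite{KW} for all levels of the temporal hierarchy, with or without a bound on depth.

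\subsection{Decidability results}

Let $\mathcal C$ be a Boolean algebra of languages and let $e\ge2$. A tuple $(L_1,\dots,L_e)$ is \emph{$\mathcal C$-coverable} \cite{PZ} if $L_1$ is contained in a finite union of languages of $\mathcal C$, each disjoint from at least one of $L_2,\dots,L_e$. The case $e=2$ is the separation problem. Membership is the case where, in addition, $L_2$ is the complement of $L_1$.

\begin{thm}\label{thm:decide}
Given an expression $\Delta$ and regular languages $L_1,\dots,L_e$, one can decide whether $(L_1,\dots,L_e)$ is $\cTL[\Delta]$-coverable, and whether it is $\cFO^2[\Delta]$-coverable. In particular, separation and membership are decidable for these classes.
\end{thm}

The proof uses \emph{cost monadic logic}. This is monadic second-order logic extended with atoms $|S|\le N$, which may occur only positively. Here $S$ is a set variable and $N$ is a single distinguished variable ranging over the natural numbers.

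\begin{fact}[Colcombet {\cite[Section 2]{Col}}]\label{fact:cost}
Given a sentence $\Phi$ of cost monadic logic, one can decide whether there is an $n$ such that every finite word satisfies $\Phi$ with $N=n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
By Corollary~\ref{cor:labels}(3), it suffices to treat $\cTL[\Delta]$. The relations $\sim_{\Delta(n)}$ have finite index and become finer as $n$ grows. So the tuple is coverable if and only if, for some $n$, no $\sim_{\Delta(n)}$-class meets all the $L_i$.

Let $\Delta=\Delta_1\cdots\Delta_t$ and $n\ge1$. Call a position \emph{$n$-visible} if, for some $h\le t$, it is reached both by a ranker $r$ and by a ranker $s$ with
$$\pat(r)\sub(\Delta_1\cdots\Delta_h)(n),\qquad\pat(\bar s)\sub(\Delta_h\cdots\Delta_t)(n).$$
Then
\begin{equation}\label{eq:visible}
\text{essential for }\Delta(n)\ \Longrightarrow\ n\text{-visible}\ \Longrightarrow\ \text{essential for }\Delta(2n).
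\end{equation}
For the first implication, take the symbol $\Delta_h$ that produces the letter of index $\lambda$ in $\Delta(n)$. For the second, if $\Delta_h$ is starred, use the first $n$ of its $2n$ letters for $r$ and the last $n$ for $\bar s$. If it is not starred, its index in $\Delta(2n)$ lies between $\lambda$ and $\rho$.

The property ``$c$ is $N$-visible in $w|H$'' is expressible in cost monadic logic over $w$, with free variables $c$ and $H$. Indeed, a single step in $w|H$ is first-order definable, the two ends being handled by a case distinction. A sequence of at most $N$ steps in one direction is described by guessing the set $S$ of positions it visits, requiring $|S|\le N$, and checking that consecutive positions are linked by a step. Visibility is a positive existential combination of boundedly many such conditions.

We can therefore construct a sentence $\Phi$ that says the following of a word $w$.
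\begin{quote}
For all sets of positions $P_1,\dots,P_e,Q_1,\dots,Q_e,R$ such that $w|P_i\in L_i$ for each $i$, there are a pair $(P,Q)$ among the $(P_i,Q_i)$ and the $(Q_i,R)$, and a position $c\in P\triangle Q$, such that $c$ is $N$-visible in $w|H_c$.
\end{quote}
The conditions $w|P_i\in L_i$ are monadic second-order and do not involve $N$, so $N$ occurs only positively.

Suppose that some $w$ fails $\Phi$ with $N=n$. By \eqref{eq:visible}, all the pairs $(P_i,Q_i)$ and $(Q_i,R)$ in a counterexample are $\Delta(n)$-passes. So the $\sim_{\Delta(n)}$-class of $w|R$ meets every $L_i$.

Conversely, suppose that a $\sim_{\Delta(2n)}$-class contains words $u_i\in L_i$ for all $i$. By Theorem~\ref{thm:pass}, there are a word $z$ and $\Delta(2n)$-passes $u_i\to u'_i\to z$. Two words with a specified common subword can be merged along it: in each gap of that subword, write the extra letters of the first word and then those of the second. For each $i$ we merge the words carrying the two passes along $u'_i$, and we then merge the results along $z$.

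Whether $(P,Q)$ is a pass depends only on the subword on $P\cup Q$. So we obtain a single word $w$ and sets $P_i,Q_i,R$, with $w|P_i=u_i$, such that all $(P_i,Q_i)$ and $(Q_i,R)$ are $\Delta(2n)$-passes. By \eqref{eq:visible}, $w$ fails $\Phi$ with $N=n$.

Thus the tuple is coverable if and only if, for some $n$, all words satisfy $\Phi$ with $N=n$. This is decidable by Fact~\ref{fact:cost}.
\end{proof}

\begin{cor}
For all $m\ge1$, the classes $\uTL^\X_m$, $\uTL^\Y_m$ and $\uTL_m$ are decidable varieties. Moreover, $\uTL^\X_{2m}\cap\uTL^\Y_{2m}=\uTL_{2m-1}$.
\end{cor}

\begin{proof}
They are varieties by Theorem~\ref{thm:variety}. Theorem~\ref{thm:decide} applies to $\uTL^\X_m$, to $\uTL^\Y_m$ and to $\uTL_{2m-1}=\uTL^\X_{2m-1}$. The class $\uTL_{2m}$ is $\cR_{m+1}\vee\cL_{m+1}$ by Theorem~\ref{thm:main}, and this join is decidable by \cite{KL}. The last assertion restates the equality $\cFO^2_m=\cR_{m+1}\cap\cL_{m+1}$ of \cite{KW2}.
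\end{proof}

\subsection{Infinite hierarchies between consecutive levels}

We finally check that the prefix classes of Theorem~\ref{thm:decide} go beyond the alternation levels.

\begin{prop}\label{prop:strict}
Let $m\ge2$ and let $\mathcal C_j=\cFO^2[\exists^j\forall^*\exists^*\cdots]$, with $m-1$ starred symbols. Then
$$\cFO^2_{m-1}\subseteq\mathcal C_1\subsetneq\mathcal C_2\subsetneq\cdots\qquad\text{and}\qquad\bigcup_j\mathcal C_j=\cFO^2_m.$$
\end{prop}

\begin{proof}
Only strictness does not follow at once from Corollary~\ref{cor:labels}(3). By that corollary, $\mathcal C_j=\cTL[\Gamma_j]$, where $\Gamma_j=\Sigma\,\X^{2j-1}\,\Sigma\rev$ and $\Sigma=\cdots\X^*\Y^*$ has $m-1$ symbols.

Fix $n$, and let $\delta=\Gamma_j(n)$, $k=|\delta|$ and $g=|\Sigma(n)|$. With distinct letters $a,c_i,d_i$, define
$$b_1=a,\quad b_{i+1}=b_ic_id_i,\qquad u_1=a^{2j},\quad u_{i+1}=(b_ic_i)^k\,u_i\,(d_ib_i)^k.$$
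Consider a ranker of depth at most $k$ on $u_{i+1}$. Its first block does not visit the factor $u_i$. For instance, steps to the right stay in $(b_ic_i)^k$ until a step $\X_{d_i}$ jumps over $u_i$. If the ranker ends in $u_i$, then its final part, from the last step entering $u_i$, is a ranker on $u_i$. By induction, a ranker of depth at most $k$ needs at least $m$ blocks to reach the central factor $a^{2j}$ of $u_m$.

Hence $F_g$ and $G_{g+2j}$ avoid the central factor. Moreover, $2j-1$ further steps to the right cannot reach its last position $p$. So $\rho(p)<g+2j\le\lambda(p)$, and $u_m\sim_\delta v$ for $v=u_m-\{p\}$.

Now let $r=\cdots\X_{d_2}\Y_{c_1}$ and $s=\cdots\Y_{c_2}\X_{d_1}$ be the alternating rankers of depth $m-1$. In both $u_m$ and $v$, they reach the left and the right neighbor of the central factor. So $r\X_a^{2j}<s$ holds in $u_m$ but not in $v$. Since $\pat(r\X_a^{2j}\bar s)\sub\Gamma_{j+1}(1)$, Corollary~\ref{cor:slide} shows that $u_m\not\sim_{\Gamma_{j+1}(1)}v$.

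The alphabet does not depend on $n$, and $\sim_{\Gamma_{j+1}(1)}$ has finite index. So one of its classes fails to be a union of $\sim_{\Gamma_j(n)}$-classes for every $n$. This class lies in $\mathcal C_{j+1}\setminus\mathcal C_j$.
\end{proof}

\subsection*{Conclusion}

The three hierarchies of \cite{KW} are parts of a single one. Their levels belong to a family of varieties indexed by closed sets of patterns, and covering is decidable for each member given by an expression.

We have not obtained decidability for every closed set of patterns. For a union of several expressions, Theorem~\ref{thm:pass} gives several alignments of the same two words, and these cannot always be merged into one word. This is why we rely on \cite{KL} for $\uTL_{2m}$.

We also leave open the prefix classes without Boolean closure, apart from the half-levels treated in \cite{FKL,HK}. Here the one-sided analogue of Theorem~\ref{thm:pass} is false. Every subword of length at most $3$ of $aadc$ occurs in $adacd$, but no sequence of single-letter insertions and deletions leads from the first word to the second without losing a subword of length at most $3$ at some step. Finally, we make no claim about the complexity of the algorithm of Theorem~\ref{thm:decide}.

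\end{document}
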